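\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools, mathrsfs, amssymb, amsthm, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newcommand\cE{\mathscr{E}}
\newcommand\cO{\mathscr{O}}
\newcommand\cU{\mathscr{U}}
\newcommand\cY{\mathscr{Y}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\oK{\overline{K}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\rH{\operatorname{H}}
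\newcommand\rK{\operatorname{K}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\spec{\operatorname{Spec}}

\begin{document}

\title[A converse to the theorem of D\`ebes and Emsalem]{Rational points and fields of moduli:\\ a converse to the theorem\\ of D\`ebes and Emsalem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes and Emsalem proved that a curve $X$ is defined over its field of moduli $K$ whenever the canonical model $Y$ of $X/\aut X$ has a $K$-rational point. We prove the converse over function fields. Let $K$ be a function field in at least two variables over an algebraically closed field of characteristic $0$, and let $Y$ be any curve over $K$, of genus different from $1$, without rational points. Then some curve with quotient $Y$ is not defined over its field of moduli. Its automorphism group can be taken nilpotent of class at most $2$.

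Thus finite gerbes detect the existence of rational points on $Y$, which is a finite form of the existence statement in the birational section conjecture. We also give a version over $\QQ(t)$, and one for varieties of any dimension over valued fields with imperfect residue field.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ over the algebraic closure of a field $K$ of characteristic $0$ may be isomorphic to all of its Galois conjugates, and yet have no model over $K$. One then says that $K$ is the field of moduli of $X$, but not a field of definition. When $\aut X$ is finite, the models of $X$ form a finite gerbe over $K$, the residual gerbe, and the problem is to decide whether this gerbe is neutral.

Bresciani, Vistoli and Yang \cite{BVY} obtain sufficient conditions from the representations of $\aut X$ when this group is abelian. Faithful representations of dimension at most $3$ of arbitrary finite groups are treated in \cite{BY}. The main criterion that applies to every group is older. The quotient $X/\aut X$ always has a canonical model $Y$ over $K$, called the \emph{compression} of $X$, and D\`ebes and Emsalem \cite{DE} showed that a curve is defined over $K$ if its compression has a rational point. This was extended to all dimensions in \cite{BV}, and the theory of $R$-singularities rests on it.

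Can the rational point be replaced by something weaker? For abelian groups it can: a divisor of degree $1$ is enough. We show that for general groups, over function fields, no weaker hypothesis on $Y$ will do.

\begin{theorem}\label{intro-main}
Let $K$ be a finitely generated extension, of transcendence degree at least $2$, of an algebraically closed field of characteristic $0$. Let $Y$ be a smooth projective geometrically connected curve over $K$, of genus different from $1$. The following are equivalent.
\begin{enumerate1}
\item $Y$ has a rational point.
\item Every finite gerbe over $K$ that has a point over $K(Y)$ is neutral.
\item Every curve $X$ of genus at least $2$ over $\oK$, with field of moduli $K$ and compression $Y$, is defined over $K$.
\item Condition \textup{(3)} holds for the curves $X$ such that $\aut X$ is nilpotent of class at most $2$.
\end{enumerate1}
\end{theorem}

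The new implication is (4)${}\Rightarrow{}$(1). Neither the transcendence degree nor the nilpotency class can be lowered. Over $\CC(t)$ every finite gerbe is neutral, because the absolute Galois group is projective; and Example~\ref{example} shows that abelian groups do not suffice. When the constants form a number field, one variable is enough.

\begin{theorem}\label{intro-arithmetic}
Let $K$ be a finitely generated field of characteristic $0$ which is not a number field. Let $Y$ be a curve of genus at least $2$ over $K$ with no points over $K\overline{\QQ}$. Then there is a curve with field of moduli $K$ and compression $Y$ which is not defined over $K$, and whose automorphism group is nilpotent of class at most $2$.
\end{theorem}

Both results come from Theorem~\ref{main-local}, which holds in every dimension. It says that, over a valued field whose residue field $\kappa$ is sufficiently imperfect, the absence of $\kappa$-points on a proper model is witnessed by a finite gerbe.

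These statements are related to the birational section conjecture, which predicts that a curve $Y$ over a finitely generated field $K$ has a rational point if the homomorphism of absolute Galois groups $\Gamma_{K(Y)} \to \Gamma_K$ has a section. The analogue over $p$-adic fields is a theorem of Koenigsmann \cite{Ko}, refined by Pop \cite{Pop}. Since the Galois group of a $p$-adic field is finitely generated, it gives (2)${}\Rightarrow{}$(1) over such fields by compactness. Over finitely generated fields, Sa\"{\i}di and Tyler \cite{ST} reduce the conjecture to number fields, and Bresciani \cite{Br} proves it for sections that lift after adjoining a variable.

All these results assume that a section exists. Condition (2) only asks for a section of each finite quotient, with no compatibility between them. Over the fields considered here a finite quotient can have infinitely many sections, so compactness is not available. I do not know of an earlier result that obtains a rational point from condition (2) over such fields.

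The new idea is to differentiate in characteristic $p$. A section of a suitable quotient of class $2$ specializes functions on $Y$ to elements of $K^*/K^{*p}$, preserving finitely many Steinberg relations. On reducing modulo $p$ and taking logarithmic derivatives, these relations become collinearity conditions in a plane over $\kappa$, and Ceva's theorem turns them into a place. Recovering addition from Steinberg relations by projective geometry is a theme of Bogomolov and Tschinkel \cite{BT}, see also \cite{BRT}. The use of logarithmic differentials of the residue field to study symbols goes back to Kato and Bloch \cite{BK}.

The method leaves three things open: curves of genus $1$ that acquire a point modulo every prime, the replacement of $K\overline{\QQ}$ by $K$ in Theorem~\ref{intro-arithmetic}, and number fields. Over a number field, by Demeio's theorem on homogeneous spaces with finite solvable stabilizers \cite[Theorem~1.1]{De}, the implication (4)${}\Rightarrow{}$(1) would show that the Brauer--Manin obstruction is the only one for curves.

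\subsection*{Contents of the paper}
Section~\ref{setup} translates the problem into Galois theory. Section~\ref{steinberg} contains our main tool, which produces a place from a \emph{Steinberg map}. Section~\ref{reduction} shows, by classical methods, that a curve without rational points over a function field has reductions without rational points.

The main theorems are stated in Section~\ref{main} and proved in Section~\ref{proofs}. In Section~\ref{applications} we deduce Theorems~\ref{intro-main} and \ref{intro-arithmetic}.

\section{General setup, and covers}\label{setup}

The field $K$ always has characteristic $0$, and $\Gamma_K$ is its absolute Galois group. Curves are smooth, projective and geometrically connected. Homomorphisms of profinite groups are continuous.

A finite gerbe over $K$ with a chosen geometric point is the same as an extension of profinite groups $1 \to G \to E \to \Gamma_K \to 1$ with $G$ finite. It has a point over an extension $L$ of $K$ if and only if $\Gamma_L \to \Gamma_K$ lifts to $E$. In particular, it is neutral if and only if the extension splits.

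Let $Y$ be a geometrically integral variety over $K$, and set $F = K(Y)$. We work inside a fixed algebraic closure of $F$.

\begin{definition}
A \emph{cover} of $Y$ is a finite extension $M$ of $F\oK$ which is Galois over $F$. Its \emph{group} is $G_M = \gal(M/F\oK)$, and its \emph{gerbe} is given by the extension
\[
1 \longrightarrow G_M \longrightarrow \gal(M/F) \longrightarrow \Gamma_K \longrightarrow 1 .
\]
The cover \emph{descends} if this extension splits. If $p$ is a prime, a \emph{$p$-cover} is a cover whose group is a $p$-group of nilpotency class at most $2$.
\end{definition}

The gerbe of a cover has a tautological point over $F$. If a cover descends, so does every cover contained in it.

Let $X$ be a curve of genus at least $2$ over $\oK$, and let $E$ be the group of $K$-automorphisms of the field $\oK(X)$. The field of moduli of $X$ is $K$ when $E \to \Gamma_K$ is surjective. In this case the compression of $X$ is the curve $Y$ with function field $\oK(X)^E$. The field $\oK(X)$ is then a cover of $Y$ with group $\aut X$, and it descends if and only if $X$ is defined over $K$.

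Here is the form in which we need the results of \cite{DE} and \cite{BV}.

\begin{lemma}\label{direct}
If $Y$ has a smooth rational point, then every finite gerbe over $K$ with a point over $F$ is neutral. In particular, every cover of $Y$ descends.
\end{lemma}

\begin{proof}
Local parameters give an embedding of $F$ in $L = K((t_1))\cdots((t_n))$. The homomorphism $\Gamma_L \to \Gamma_K$ has a section, obtained by choosing compatible roots of the $t_i$.
\end{proof}

\begin{lemma}\label{base-change}
Let $K'/K$ be an algebraic extension. If all $p$-covers of $Y$ descend, then so do all $p$-covers of $Y_{K'}$.
\end{lemma}

\begin{proof}
A $p$-cover $M'$ of $Y_{K'}$ has finitely many conjugates over $F$. Their composite $M$ is a cover of $Y$, and $G_M$ embeds in a power of $G_{M'}$, so $M$ is a $p$-cover. Restrict a section $\Gamma_K \to \gal(M/F)$ to $\Gamma_{K'}$, and project to $\gal(M'/FK')$.
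\end{proof}

\section{Steinberg maps and places}\label{steinberg}

In this section $F$ and $\kappa$ are arbitrary fields, and $W$ is a vector space over $\kappa$. We compute in $\kappa \cup \{\infty\}$ with the usual rules, leaving $\infty + \infty$, $0 \cdot \infty$, $0/0$ and $\infty/\infty$ undefined.

\begin{definition}
A \emph{Steinberg map} is a homomorphism $\omega\colon F^* \to W$ such that $\omega(f)$ and $\omega(1-f)$ are linearly dependent over $\kappa$ for every $f \neq 0, 1$.
\end{definition}

Logarithmic derivatives are the basic examples. The next theorem shows that a Steinberg map which extends a logarithmic derivative of rank at least $2$ assigns a value to every element of $F$. It is in the spirit of Rad\'o's description of non-injective collineations by valuations \cite{Ra}.

\begin{theorem}\label{rigidity}
Let $R \subseteq F$ be a local subring whose residue field $\kappa_0$ is a subfield of $\kappa$, and write $a \mapsto \bar a$ for the reduction map. Let $D\colon \kappa_0 \to W$ be a derivation whose image spans a subspace of dimension at least $2$. Suppose that there is a Steinberg map $\omega\colon F^* \to W$ with
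\[
\omega(a) = D\bar a/\bar a \qquad \text{for all } a \in R^*.
\]
Then $R \to \kappa_0$ extends to a place $F \to \kappa \cup \{\infty\}$.
\end{theorem}

\begin{proof}
We begin by showing that $\omega(R^*)$ is not contained in a finite union of affine lines. Choose $t_1, t_2 \in \kappa_0$ such that $Dt_1$ and $Dt_2$ are linearly independent. The kernel of $D$ is infinite: it contains $\QQ$ in characteristic $0$, and in characteristic $p$ it contains the $p$-th powers of the imperfect field $\kappa_0$. For $c_1, c_2 \in \ker D$ the vector
\[
\frac{Dt_1}{t_1 + c_1} + \frac{Dt_2}{t_2 + c_2}
\]
lies in $\omega(R^*)$, and these vectors are Zariski dense in a plane. Every choice of an element of $R^*$ below is possible for this reason. Notice also that $\omega(-1) = 0$.

\smallskip
\emph{Step 1: a partial definition.} If $\omega(f) \neq 0$, then $f \neq -1$, and $\omega(1+f) = m(f)\,\omega(f)$ for a unique $m(f) \in \kappa$. Set
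\[
\psi(f) = \frac{m(f)}{1 - m(f)} \in \kappa \cup \{\infty\}.
\]
If $a \in R^*$ and $\omega(a) \neq 0$, then $1 + a \in R^*$ and $m(a) = \bar a/(1 + \bar a)$, so $\psi(a) = \bar a$. Moreover, if $\omega(x) \neq \omega(y)$, then $x + y \neq 0$ and
\begin{equation}\label{barycenter}
\omega(x+y) = \bigl(1 - m(y/x)\bigr)\,\omega(x) + m(y/x)\,\omega(y).
\end{equation}

\smallskip
\emph{Step 2: Ceva's theorem.} Suppose that $u = \omega(f)$ and $w = \omega(g)$ are linearly independent. We claim that each of the formulas
\begin{equation}\label{ceva}
\psi(f+g) = \psi(f) + \psi(g), \qquad \psi(g/f) = \psi(g)/\psi(f)
\end{equation}
holds whenever its right hand side is defined.

By \eqref{barycenter}, applied to $1+f$ and $g$, we have $\omega(1+f+g) = \beta u + \gamma w$ with $\beta = (1-\gamma)m(f)$. By symmetry, $\gamma = (1-\beta)m(g)$. Applied to $f$ and $g$, formula \eqref{barycenter} shows that $\omega(f+g) \neq 0$, and that
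\[
\beta u + \gamma w = m(f+g)\Bigl(\bigl(1 - m(g/f)\bigr)u + m(g/f)\,w\Bigr).
\]
Hence $m(f+g) = \beta + \gamma$ and $\gamma = (\beta+\gamma)m(g/f)$. Set $\alpha = 1 - \beta - \gamma$. These relations give
\[
\psi(f) = \frac{\beta}{\alpha}, \qquad \psi(g) = \frac{\gamma}{\alpha}, \qquad \psi(g/f) = \frac{\gamma}{\beta}, \qquad \psi(f+g) = \frac{\beta+\gamma}{\alpha},
\]
where each equality is valid unless its right hand side is $0/0$.

If $\alpha \neq 0$, the claim follows. Suppose that $\alpha = 0$. Then $\psi(f+g) = \infty$, and at least one of $\psi(f)$, $\psi(g)$ is $\infty$, which gives the first formula. For the second there are three cases. If $\beta\gamma \neq 0$, its right hand side is undefined. If $\beta = 0$, then $\psi(g) = \psi(g/f) = \infty$. If $\gamma = 0$, then $\psi(f) = \infty$ and $\psi(g/f) = 0$. This proves the claim.

\smallskip
\emph{Step 3: the multiplicative structure.} For $f \in F^*$ choose $a \in R^*$ with $\omega(af) \neq 0$, and set
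\[
\phi(f) = \psi(af)/\bar a .
\]
Let $b$ be another choice. If $\omega(af)$ and $\omega(bf)$ are independent, then by \eqref{ceva} the elements $\psi(bf)$ and $\psi(af)$ are both $0$, or both $\infty$, or have ratio $\psi(b/a) = \bar b/\bar a$. So $a$ and $b$ give the same value. In general, we compare both with some $c \in R^*$ such that $\omega(cf)$ is proportional to neither $\omega(af)$ nor $\omega(bf)$.

Thus $\phi$ is well defined, and we put $\phi(0) = 0$. It extends $\psi$, and for $a \in R^*$ we have $\phi(a) = \bar a$ and $\phi(af) = \bar a\,\phi(f)$. Given $f, g \in F^*$, there are $a, b \in R^*$ such that $\omega(af)$ and $\omega(bg)$ are independent. So \eqref{ceva} gives $\phi(g/f) = \phi(g)/\phi(f)$ whenever the quotient is defined. Consequently $\phi(1/f) = 1/\phi(f)$, and $\phi(fg) = \phi(f)\phi(g)$ whenever the product is defined.

\smallskip
\emph{Step 4: the additive structure.} Suppose that $\omega(f) \neq \omega(g)$. Choose $a \in R^*$ such that $-\omega(a)$ is not on the line through these two points. Then $\omega(af)$ and $\omega(ag)$ are independent, so by \eqref{ceva}
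\begin{equation}\label{additive}
\phi(f+g) = \phi(f) + \phi(g)
\end{equation}
whenever the sum is defined.

We claim that $\phi(1+g) = 1 + \phi(g)$ for every $g \in F$. This is clear for $g = 0$ and $g = -1$. If $\omega(g) \neq 0$, apply \eqref{additive} to $1$ and $g$. If $\omega(1+g) \neq 0$, apply it to $1+g$ and $-1$. In the remaining case choose $a \in R^*$ with $\omega(a) \neq 0$; then $1 + a \in R^*$ and $\omega(1+a) \neq 0$. So \eqref{additive} applies to both sides of the identity $(1+g) + a = g + (1+a)$, and gives $\phi(1+g) + \bar a = \phi(g) + 1 + \bar a$.

Let $\cO_\phi$ be the set where $\phi$ is finite. It is closed under products, and it contains $f$ or $1/f$ for each $f \in F^*$. If $f, g \in \cO_\phi$ are nonzero, we may assume that $g/f \in \cO_\phi$, and then
\[
\phi(f+g) = \phi(f)\bigl(1 + \phi(g/f)\bigr) = \phi(f) + \phi(g).
\]
So $\cO_\phi$ is a valuation ring, and $\phi\colon \cO_\phi \to \kappa$ is a ring homomorphism. It agrees with the reduction map on $R^*$, hence on $R$, which is generated by its units.
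\end{proof}

\section{Curves without points modulo $p$}\label{reduction}

Let $k$ be algebraically closed of characteristic $0$, let $K/k$ be finitely generated of transcendence degree $d \geq 1$, and let $Y$ be a curve over $K$. Choose a smooth projective variety $B$ over $k$ with function field $K$, and a projective morphism $\cY \to B$ with generic fiber $Y$.

We spread these out, keeping the same names, over a finitely generated subring $A \subseteq k$, so that $B$ is smooth and projective over $A$ with geometrically integral fibers. We are free to enlarge $A$, for instance by inverting an element. For a homomorphism $\lambda\colon A \to \FF_p$ set $B_\lambda = B \otimes_A \overline{\FF}_p$. Let $\kappa_\lambda$ be its function field, and let $Y_\lambda$ be the fiber of $\cY$ over $\spec\kappa_\lambda$.

\begin{proposition}\label{no-points}
Assume that $Y$ has genus at least $2$ and that $Y(K) = \emptyset$. If $A$ is large enough, then $Y_\lambda(\kappa_\lambda) = \emptyset$ for every prime $p$ and every $\lambda\colon A \to \FF_p$.
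\end{proposition}

The proof follows Grauert's approach to the Mordell conjecture over function fields \cite{Gr}, in the language of jet spaces used by Buium \cite{Bu}. The point is that the bounds it gives do not depend on $p$.

\begin{proof}
Let $\Delta$ be an effective divisor on $B$. For large $A$ the module $L(\Delta) = \rH^0(B, \cO(\Delta))$ is free, and its formation commutes with base change. Consider a finite system of polynomial equations over $K$ whose unknowns range over $L(\Delta)$. After clearing denominators, each equation takes values in some $L(\Delta')$, so the system amounts to finitely many polynomial equations over $A$. By the Nullstellensatz, if it has no solution over $k$, then for large $A$ it has no solution over $\overline{\FF}_p$, for any $\lambda$. The same holds for nonzero solutions. It is therefore enough to bound poles independently of $\lambda$.

\smallskip
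\emph{Case 1: some $k$-derivation $\partial$ of $K$ has nonzero Kodaira--Spencer class in $\rH^1(Y, T_Y)$.} This class defines a nonsplit extension
\[
0 \longrightarrow \cO_Y \longrightarrow \cE \longrightarrow \Omega_{Y/K} \longrightarrow 0 .
\]
Let $J \to Y$ be the affine bundle of retractions $\cE \to \cO_Y$, that is, of derivations of $\cO_Y$ extending $\partial$.

A line bundle quotient of $\cE$ is either $\Omega_{Y/K}$, or receives a nonzero map from $\cO_Y$, which is not an isomorphism because the extension does not split. So all nonzero quotient bundles of $\cE$ have positive degree. On a curve in characteristic $0$ this implies that $\cE$ is ample \cite[Theorem~2.4]{Ha}. Since $J$ is the complement in $\PP(\cE)$ of the zero locus of a section of $\cO(1)$, it is affine. Choose a closed embedding $(u_1, \dots, u_n)\colon J \to \mathbb{A}^n_K$. We have $J(K) = \emptyset$.

For large $A$ all this specializes to $\kappa_\lambda$. A point $y \in Y_\lambda(\kappa_\lambda)$ lifts to a point $\nabla y \in J_\lambda(\kappa_\lambda)$, given by the derivation $h \mapsto \partial(h(y))$. We must bound the poles of the functions $u_j(\nabla y)$.

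Cover $B$ by finitely many affine open subschemes $\spec R_i$, and choose nonzero $c_i \in R_i$ such that $c_i\partial$ preserves $R_i$. Cover $\cY_{R_i}$ by finitely many affine charts. If $x_1, \dots, x_r$ are coordinates on one of these, the ring of functions on the corresponding part of $J$ is generated over $K$ by the $x_l$ and the $\delta x_l$, where $\delta$ is the universal derivation. Hence, for large $A$, there is a nonzero $b_i \in R_i$ such that on each chart over $R_i$ every $b_i u_j$ is a polynomial in the $x_l$ and the $c_i\delta x_l$, with coefficients in $R_i$.

Let $Z$ be a prime divisor of $B_\lambda$ whose generic point lies over $\spec R_i$, and let $\cO_Z$ be the local ring at that point. By properness $y$ extends to $\spec\cO_Z$, and lands in one of the charts. Then $x_l(y)$ and $c_i\partial(x_l(y))$ belong to $\cO_Z$, and so does $b_i u_j(\nabla y)$. Thus the poles of $u_j(\nabla y)$ are bounded by any effective divisor $\Delta$ that dominates the divisor of $b_i$ on $\spec R_i$ for all $i$. This does not depend on $\lambda$.

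\smallskip
\emph{Case 2: all Kodaira--Spencer classes vanish.} Then $Y$ is isotrivial. So there are a finite Galois extension $K'/K$ with group $H$, and a curve $C$ over $k$ with an action of $H$, such that $Y = C_{K'}/H$. Let $B'$ be a smooth projective model of $K'$ on which $H$ acts. The points of $Y(K)$ are the $H$-equivariant rational maps $B' \dashrightarrow C$. For large $A$, the points of $Y_\lambda(\kappa_\lambda)$ are likewise the equivariant rational maps $y\colon B'_\lambda \dashrightarrow C_\lambda$.

Since $\lambda$ takes values in $\FF_p$, the curve $C_\lambda$ has a Frobenius endomorphism $\Phi$ over $\overline{\FF}_p$, of degree $p$, which commutes with $H$. If $y$ is not constant and $dy = 0$, then $y = \Phi \circ y'$ for a unique $y'$, which is again equivariant. This can be repeated only finitely many times. So, if there is an equivariant map $y$, there is one that is constant or has $dy \neq 0$.

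Embed $C$ in projective space by a basis $\eta_0, \dots, \eta_n$ of $\rH^0(C, \Omega_C^{\otimes 3})$; the group $H$ acts linearly on this space. Fix a basis $\partial_1, \dots, \partial_d$ of the $k$-derivations of $K'$, and an $H$-invariant effective divisor $\Delta$ on $B'$ that bounds their poles. For large $A$ they remain a basis on each $B'_\lambda$. The tensors $y^*\eta_j$ are regular, since $y$ is defined in codimension $1$. If $dy(\partial_i) \neq 0$, the functions $\langle y^*\eta_j, \partial_i^{\otimes 3}\rangle$ are homogeneous coordinates for $y$, with poles bounded by $3\Delta$. A constant map also has such coordinates.

For a nonzero tuple of elements of $L(3\Delta)$, defining an equivariant map to $C$ is a system of polynomial conditions. This system has no nonzero solution over $k$, and we conclude by the first paragraph, applied to $B'$.
\end{proof}

\section{The main theorems}\label{main}

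The first theorem has no restriction on the dimension or on the geometry of $Y$.

\begin{theorem}\label{main-local}
Let $\cO$ be a valuation ring with fraction field $K$ of characteristic $0$ and residue field $\kappa$ of characteristic $p > 0$. Assume that $K$ contains the $p$-th roots of unity, and that either
\begin{enumeratea}
\item $[\kappa : \kappa^p] \geq p^2$, or
\item $\cO$ is a discrete valuation ring and $\kappa$ is not perfect.
\end{enumeratea}
Let $\cY$ be a proper $\cO$-scheme with geometrically integral generic fiber $Y$. If every $p$-cover of $Y$ descends, then $\cY(\kappa) \neq \emptyset$.
\end{theorem}

Together with Hensel's lemma and Lemma~\ref{direct}, this gives a converse to the main theorem of \cite{BV} for varieties with good reduction.

\begin{corollary}
Assume moreover that $\cO$ is henselian and that $\cY$ is smooth over $\cO$. Then $Y(K) \neq \emptyset$ if and only if every cover of $Y$ descends.
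\end{corollary}

The second theorem is global.

\begin{theorem}\label{main-global}
Let $Y$ be a curve of genus at least $2$ over $K$. Assume that either
\begin{enumeratea}
\item $K$ is finitely generated of transcendence degree at least $2$ over an algebraically closed field, and $Y(K) = \emptyset$, or
\item $K$ is finitely generated of transcendence degree at least $1$ over $\QQ$, and $Y(K\overline{\QQ}) = \emptyset$.
\end{enumeratea}
Then, for infinitely many primes $p$, the curve $Y$ has a $p$-cover that does not descend.
\end{theorem}

A section of $\Gamma_{K(Y)} \to \Gamma_K$ makes all covers descend at once. So in both cases there is no such section, and the obstruction is already visible on one finite quotient of the geometric Galois group.

\section{The proofs of the theorems}\label{proofs}

We write $\rK_2(K)$ for the quotient of $K^* \otimes K^*$ by the elements $a \otimes (1-a)$. Suppose that $K$ contains the $p$-th roots of unity, and fix an isomorphism $\mmu_p \simeq \FF_p$. Kummer theory then identifies $K^*/K^{*p}$ with $\operatorname{Hom}(\Gamma_K, \FF_p)$, by $a \mapsto \chi_a$. By the theorem of Merkurjev and Suslin \cite{MS}, the rule $\{a,b\} \mapsto \chi_a \cup \chi_b$ defines an isomorphism $\rK_2(K)/p \simeq \rH^2(\Gamma_K, \FF_p)$.

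\begin{lemma}\label{kummer}
Let $Y$ be a geometrically integral variety over $K$ with function field $F$. Assume that $K$ contains the $p$-th roots of unity, and that every $p$-cover of $Y$ descends. Then for each finite subset $\Sigma \subseteq F \smallsetminus \{0,1\}$ there is a homomorphism $s\colon F^* \to K^*/K^{*p}$, which restricts to the projection on $K^*$, such that
\[
\{s(f), s(1-f)\} = 0 \quad \text{in } \rK_2(K)/p \qquad \text{for all } f \in \Sigma .
\]
\end{lemma}

\begin{proof}
Let $U$ be the group of upper unitriangular $3 \times 3$ matrices over $\FF_p$. Two $\FF_p$-valued characters of a profinite group have zero cup product if and only if they are the $(1,2)$ and $(2,3)$ entries of a homomorphism to $U$. For each $f \in \Sigma$ we have $\chi_f \cup \chi_{1-f} = 0$; choose a corresponding homomorphism $\rho_f\colon \Gamma_F \to U$. The fixed field $M$ of $\Gamma_{F\oK} \cap \bigcap_{f \in \Sigma} \ker\rho_f$ is a $p$-cover, so there is a section $\sigma\colon \Gamma_K \to \gal(M/F)$.

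Let $V \subseteq F^*/F^{*p}$ be the subspace of classes whose characters factor through $\gal(M/F)$. It contains the image of $K^*$, and the classes of $f$ and $1-f$ for $f \in \Sigma$. Composition with $\sigma$ is a linear map $V \to K^*/K^{*p}$, which is the identity on classes coming from $K^*$. We obtain $s$ by extending it linearly to $F^*/F^{*p}$. For $f \in \Sigma$, the homomorphism $\rho_f \circ \sigma$ shows that $\chi_{s(f)} \cup \chi_{s(1-f)} = 0$.
\end{proof}

\begin{lemma}\label{symbol}
Let $\cO$ be a valuation ring with fraction field $K$, and let $a \mapsto \bar a$ be a ring homomorphism from $\cO$ to an $\FF_p$-algebra $S$. Let $D\colon S \to S^2$ be a derivation, and let $\delta\colon K^* \to S^2$ be a homomorphism such that
\begin{equation}\label{log}
D\bar a = \bar a\,\delta(a) \qquad \text{for all nonzero } a \in \cO .
\end{equation}
If $\{a,b\} = 0$ in $\rK_2(K)/p$, then $\det\bigl(\delta(a), \delta(b)\bigr) = 0$.
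\end{lemma}

\begin{proof}
The determinant is bilinear and killed by $p$, so it is enough to treat $b = 1-a$. If $a \in \cO$, then $\bar a\,\delta(a) + (1-\bar a)\,\delta(1-a) = 0$. One of the two coefficients is a unit, so the determinant vanishes. If $a \notin \cO$, we apply this to $1/a$, using that $\delta(-1) = 0$ and hence $\delta(1-a) = \delta(a) + \delta(1 - 1/a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-local}]
Set $F = K(Y)$.

\smallskip
\emph{Case} (a). Choose $p$-independent elements $t_1, t_2 \in \kappa$, and a derivation $D\colon \kappa \to \kappa^2$ with $Dt_1 = (1,0)$ and $Dt_2 = (0,1)$. The map $a \mapsto D\bar a/\bar a$ is defined on the subspace $\cO^*/\cO^{*p}$ of $K^*/K^{*p}$. Extend it $\FF_p$-linearly to $\delta\colon K^*/K^{*p} \to \kappa^2$. Then \eqref{log} holds with $S = \kappa$, both sides being zero when $a$ is not a unit.

For each finite $\Sigma \subseteq F \smallsetminus \{0,1\}$, let $s_\Sigma$ be given by Lemma~\ref{kummer}. Choose an ultrafilter $\cU$ on the set of all such $\Sigma$ which contains $\{\Sigma \mid f \in \Sigma\}$ for every $f \neq 0,1$. Let $\kappa' \supseteq \kappa$ be the corresponding ultrapower, and define
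\[
\omega\colon F^* \longrightarrow (\kappa')^2, \qquad \omega(f) = \bigl(\delta(s_\Sigma(f))\bigr)_\Sigma .
\]
By Lemma~\ref{symbol} this is a Steinberg map, and $\omega(a) = D\bar a/\bar a$ for $a \in \cO^*$. By Theorem~\ref{rigidity}, the reduction $\cO \to \kappa$ extends to a homomorphism $\cO_\phi \to \kappa'$, where $\cO_\phi$ is a valuation ring of $F$.

Since $\cY$ is proper, the generic point $\spec F \to \cY$ extends to $\spec\cO_\phi$. So the special fiber $\cY_\kappa$ has a point over $\kappa'$. A finite system of polynomial equations over $\kappa$ with a solution in an ultrapower of $\kappa$ has a solution in $\kappa$. Hence $\cY(\kappa) \neq \emptyset$.

\smallskip
\emph{Case} (b). We obtain a second derivation from roots of a uniformizer $\pi$. Choose $t \in \kappa \smallsetminus \kappa^p$ and a derivation $\partial$ of $\kappa$ with $\partial t = 1$. Extend it to $\kappa(z)$ by $\partial z = 0$, and set $D = (\partial, z\,d/dz)$.

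For $e \geq 1$ let $\pi_e$ be an $e$-th root of $\pi$. The ring $\cO_e = \cO[\pi_e]$ is a discrete valuation ring with fraction field $K_e = K(\pi_e)$, and
\[
S_e = \cO_e/\pi\cO_e = \kappa[z]/(z^e),
\]
where $z$ is the class of $\pi_e$. The derivation $D$ induces a derivation $S_e \to S_e^2$. Define $\delta_e\colon K_e^* \to S_e^2$ by
\[
\delta_e(\pi_e^i u) = (0,i) + D\bar u/\bar u \qquad (u \in \cO_e^*).
\]
By the Leibniz rule, it satisfies \eqref{log}.

Since $Y$ is geometrically integral, $\pi_e$ has degree $e$ over $F$. So, for $h \in F(z)^*$, the value $h(\pi_e)$ is a well defined element of $(FK_e)^*$ for all large $e$. For each finite $\Sigma \subseteq F(z) \smallsetminus \{0,1\}$, choose $e = e(\Sigma) > |\Sigma|$ such that the $h(\pi_e)$ with $h \in \Sigma$ are defined and different from $0$ and $1$. By Lemma~\ref{base-change}, we may apply Lemma~\ref{kummer} to $Y_{K_e}$ and to these elements. We get a homomorphism $s_\Sigma\colon (FK_e)^* \to K_e^*/K_e^{*p}$.

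Choose $\cU$ and $\kappa'$ as before, with $F(z)$ in place of $F$. Since $e(\Sigma)$ tends to infinity along $\cU$, taking coefficients defines a ring homomorphism from the ultraproduct of the rings $S_{e(\Sigma)}$ to $\kappa'[[z]]$. Let $\omega(h) \in \kappa'((z))^2$ be the image of the family
\[
\Bigl(\delta_{e(\Sigma)}\bigl(s_\Sigma(h(\pi_{e(\Sigma)}))\bigr)\Bigr)_\Sigma ,
\]
which is defined for $\cU$-almost all $\Sigma$. By Lemma~\ref{symbol}, $\omega$ is a Steinberg map on $F(z)^*$.

Let $R \subseteq F(z)$ be the localization of $\cO[z]$ at the prime ideal $(\pi)$; its residue field is $\kappa(z) \subseteq \kappa'((z))$. Let $a \in \cO[z]$ have nonzero reduction $\bar a \in \kappa[z]$. Then $a(\pi_e)$ lies in $\cO_e$, its image in $S_e$ is the class of $\bar a$, and $s_\Sigma$ sends it to its own class. So \eqref{log} gives $D\bar a = \bar a\,\omega(a)$. It follows that $\omega(a) = D\bar a/\bar a$ for all $a \in R^*$.

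The vectors $Dt = (1,0)$ and $Dz = (0,z)$ are independent, so Theorem~\ref{rigidity} gives a place $F(z) \to \kappa'((z)) \cup \{\infty\}$ extending $\cO \to \kappa$. As in case (a), $\cY_\kappa$ has a point over $\kappa'((z))$. Being proper, it has a point over $\kappa'$, and therefore over $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-global}]
\emph{Case} (a). Let $k$ be the algebraically closed ground field, and take $A \subseteq k$, $B$ and $\cY$ as in Proposition~\ref{no-points}. For infinitely many $p$ there is a homomorphism $\lambda\colon A \to \FF_p$: map $A$ to a number field, and take a large prime that splits completely in it.

Extend such a $\lambda$ to a place of $k$ with values in $\overline{\FF}_p$, and let $\cO_k$ be its valuation ring. Let $\cO$ be the local ring of $B \otimes_A \cO_k$ at the generic point of the closed fiber. Since $B$ is smooth over $A$, this is a localization of an \'etale algebra over a Gauss valuation ring. So it is a valuation ring of $K$, with the same value group as $\cO_k$. Its residue field is $\kappa_\lambda$, and $[\kappa_\lambda : \kappa_\lambda^p] = p^d$, where $d \geq 2$ is the transcendence degree of $K/k$.

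The pullback of $\cY$ to $\cO$ is proper, has generic fiber $Y$, and has no $\kappa_\lambda$-point. By Theorem~\ref{main-local}(a), some $p$-cover of $Y$ does not descend.

\smallskip
\emph{Case} (b). Let $k_0$ be the algebraic closure of $\QQ$ in $K$. Apply Proposition~\ref{no-points} to $k = \overline{\QQ}$ and the curve $Y_{Kk}$, with $B$ and $\cY$ coming from $k_0$. We may assume that the fraction field $k_1$ of $A$, which is a number field, contains $k_0$.

Take $\lambda$ and $\cO_k$ as above, and let $k_2 \subseteq k$ be the inertia field of $\cO_k$ over $k_1(\mmu_p)$. Then $\cO_k \cap k_2$ is a discrete valuation ring with residue field $\overline{\FF}_p$. The same construction now gives a discrete valuation ring of $Kk_2$ whose residue field is the imperfect field $\kappa_\lambda$. By Theorem~\ref{main-local}(b), some $p$-cover of $Y_{Kk_2}$ does not descend. We conclude by Lemma~\ref{base-change}.
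\end{proof}

\section{Geometric applications}\label{applications}

The curve defined by a cover of $Y$ may have automorphisms that do not come from the group of the cover, and then its compression is not $Y$. We remove them by adding ramification. A different way of turning covers into curves with the same fields of definition is given in \cite{CH}; here we need to keep the quotient fixed.

\begin{proposition}\label{rigidify}
Let $Y$ be a curve over $K$ with $Y(K) = \emptyset$, and let $M_0$ be a cover of $Y$. There is a cover $M \supseteq M_0$, whose group is the product of $G_{M_0}$ and an abelian group, with the following property. The curve $X$ over $\oK$ with function field $M$ has genus at least $2$, automorphism group $G_M$, field of moduli $K$ and compression $Y$.
\end{proposition}

\begin{proof}
Write $F = K(Y) = K(x_1, x_2)$ with $x_1$ and $x_2$ nonconstant. Let $P_1, \dots, P_r$ be the closed points of $Y$ that are branch points of $M_0$, or zeros or poles of some $x_i$ or $1 + x_i$. We have $r \geq 3$, and each $P_j$ has degree at least $2$. Set $n = \sum_j \deg P_j \geq 6$, and let $g$ be the genus of $Y$. Choose distinct primes $q_1, \dots, q_r$, all larger than $|G_{M_0}|$ and than $42(2g-2+n)$.

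Let $M_j$ be the maximal abelian extension of $F\oK$ of exponent $q_j$ that is unramified outside $P_j$. It is a cover of $Y$, and, because $\deg P_j \geq 2$, it has ramification index $q_j$ at every geometric point of $P_j$. Set $M = M_0M_1\cdots M_r$. Its group is the product of the groups of the factors, as these have coprime orders.

The ramification index of $X \to Y_{\oK}$ takes a single value $e_j$ on $P_j$, and $q_i$ divides $e_j$ if and only if $i = j$. The Riemann--Hurwitz formula gives
\[
0 < 2g_X - 2 \leq |G_M|\,(2g-2+n).
\]
By the Hurwitz bound $|\aut X| \leq 42(2g_X - 2)$, the degree $N$ of the morphism $f\colon Y_{\oK} \to X/\aut X$ is smaller than every $q_j$.

Since $X \to X/\aut X$ is Galois, the product of the ramification indices of $X \to Y_{\oK}$ and of $f$ at a point $y \in Y(\oK)$ depends only on $f(y)$. This product is divisible by $q_j$ exactly when $y$ lies in $P_j$. Hence $P_j$ is a union of fibers of $f$, and on each of them the ramification index of $f$ is constant. This means that $f^*f_*P_j = NP_j$.

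So, if $x$ is one of the functions $x_i$ or $1 + x_i$, then $x^N$ has the same divisor as the norm of $x$ along $f$, and is therefore invariant under $\aut X$. Given $\tau \in \aut X$, there are thus constants $\zeta, \zeta' \in \oK$ with $\tau x_i = \zeta x_i$ and $1 + \tau x_i = \zeta'(1 + x_i)$. As $x_i$ is not constant, $\zeta = \zeta' = 1$. Hence $\tau$ fixes $F\oK$, and $\aut X = G_M$.

Finally, $\gal(M/F)$ surjects onto $\Gamma_K$ and contains $\aut X$, so it is the group of all $K$-automorphisms of $M$. This gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro-main} and \ref{intro-arithmetic}]
In Theorem~\ref{intro-main}, the implication (1)${}\Rightarrow{}$(2) is Lemma~\ref{direct}, and (2)${}\Rightarrow{}$(3)${}\Rightarrow{}$(4) follows from the discussion in Section~\ref{setup}.

Suppose that $Y(K) = \emptyset$. We claim that $Y$ has a $p$-cover $M_0$ that does not descend, for some $p$. If the genus is at least $2$, this is Theorem~\ref{main-global}(a). If it is $0$, then $Y$ is a conic on which every divisor has even degree. Take a closed point $P$ of degree $2$, and let $M_0$ be the unique quadratic extension of $F\oK$ branched exactly at $P$. If this cover descended, it would be generated by the square root of some $h \in F$. The divisor of $h$ would be $P + 2Z$ with $\deg Z = -1$, which is impossible.

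Now Proposition~\ref{rigidify} gives a curve $X$ with field of moduli $K$ and compression $Y$, whose automorphism group is nilpotent of class at most $2$. Its function field contains $M_0$, so $X$ is not defined over $K$. This proves (4)${}\Rightarrow{}$(1). Theorem~\ref{intro-arithmetic} follows in the same way from Theorem~\ref{main-global}(b).
\end{proof}

We end by showing that noncommutative groups are needed.

\begin{example}\label{example}
Let $K$ be $\CC(s,t)$ or $\QQ(t)$. Let $Y \subseteq \PP^1 \times \PP^1$ be the curve
\[
(x_0^2 + t x_1^2)(y_0^3 + t y_1^3) = t^3 h ,
\]
where $h$ is a general form of bidegree $(2,3)$ with rational coefficients. It is smooth of genus $2$. For primitive coordinates in $\CC(s)[[t]]$ the left hand side has valuation at most $2$, so $Y$ has no point over $\CC(s)((t))$. The fibers of the two projections therefore give closed points of degrees $2$ and $3$.

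By Lemma~\ref{direct}, every curve $X$ with compression $Y$ is defined over a quadratic and over a cubic extension of $K$. If $\aut X$ is abelian, it follows that $X$ is defined over $K$, because the period of an abelian gerbe divides its index \cite[Lemma~5.1]{BVY}. Nevertheless, by Theorems~\ref{intro-main} and \ref{intro-arithmetic}, some $X$ with compression $Y$ and automorphism group of class $2$ is not defined over $K$.

Finite gerbes of index $1$ that are not neutral were first found by Florence \cite{Fl}, in the language of homogeneous spaces. By Theorem~\ref{intro-main}, every curve over $\CC(s,t)$ with a divisor of degree $1$ and no rational point gives rise to one, since such a curve has genus at least $2$.
\end{example}

\end{document}
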